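\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cA}{\mathcal A}
\newcommand{\uu}{\mathbf u}
\newcommand{\sech}{\operatorname{sech}}

\begin{document}
\title{Stability and Instability of Stationary Wave Maps to a Sphere\\ without Equivariance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The stationary wave maps of Shatah and Tahvildar-Zadeh, and their analogues on curved backgrounds due to Shahshahani, are known to be stable under equivariant perturbations. We remove the symmetry assumption on the round sphere. In degree one the stationary map is stable at every frequency, and all smooth data near it in the energy norm give global smooth solutions. In each higher degree the same holds at small frequency, while for an interval of larger frequencies the map is unstable. On a general surface of revolution we prove equivariant stability of each individual orbit, with no curvature hypothesis.
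\end{abstract}

\section{Introduction}

Let $M$ be a smooth surface diffeomorphic to $S^2$ whose metric, away from two poles, is $dr^2+f^2(r)d\theta^2$. We study wave maps $U:M\times\RR\to S^2\subset\RR^3$, that is, solutions of
\begin{equation}\label{wm}
U_{tt}-\Delta U=(|\nabla U|^2-|U_t|^2)U .
\end{equation}
Let $A$ be the generator of rotations about the third axis. A map is $l$-equivariant if $u(r,\theta)=e^{l\theta A}u(r,0)$. Let $X_l$ be the set of such maps in $H^1$ which send the pole $r=0$ to the north pole and the other pole to the south pole. A minimizer $u\in X_l$ of
\[
\cG_\omega(u)=\frac12\int_M|\nabla u|^2-\omega^2|Au|^2
\]
will be called a \emph{ground state}. It generates the stationary wave map $e^{\omega tA}u$, with data $\uu=(u,\omega Au)$. Reflections reduce all nonzero $l$ and $\omega$ to the case $l\ge1$, $\omega>0$, which we assume.

Shatah and Tahvildar-Zadeh \cite{ST1} proved, for the round sphere, that the ground states form a compact set which is stable under $l$-equivariant perturbations. Shahshahani \cite{Sh} extended this to every $M$ with positive curvature near the poles. We ask whether the perturbations have to be equivariant.

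\medskip
\noindent\textbf{\emph{Main Result:}} \emph{On the round sphere the ground state is unique up to the rotations $e^{\gamma A}$, and the following hold.}
\begin{enumerate}
\item[(a)] \emph{Let $l=1$ and let $\omega>0$ be arbitrary. Any smooth data at a small distance $\delta$ from $\uu$ in $H^1\times L^2$, with no symmetry assumed, give a global smooth solution that stays within $C\delta$ of the circle $\{e^{\gamma A}\uu\}$.}
\item[(b)] \emph{For each $l\ge2$ the same is true when $\omega$ is sufficiently small.}
\item[(c)] \emph{For each $l\geq2$ there is an open interval of frequencies in $(0,5l)$ for which the stationary map is linearly and nonlinearly unstable.}
\end{enumerate}
\emph{On an arbitrary $M$, for all $l$ and $\omega$, the ground states form finitely many circles, and each circle is stable under equivariant perturbations.}
\medskip

Thus on the round sphere the equivariance hypothesis can be dropped at all frequencies if and only if the degree is one. The precise statements are Theorems \ref{exist}, \ref{stab} and \ref{instab}. Two questions are not settled here. For $l\ge2$ we do not determine the whole set of stable frequencies. On surfaces close to the round one we obtain the estimates in (a) and (b) for general data, but only for as long as the solution is smooth.

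\subsection{Background and History}

The regularity theory in \cite{ST1,Sh} descends from the work on symmetric wave maps in \cite{CT,ST2}. Without symmetry, small energy regularity on $\RR^{1+2}$ is a theorem of Tao \cite{T}, who built on Tataru's function spaces \cite{Tat}; large data are treated in \cite{StT} and its companion paper. On a general curved $(1+2)$-dimensional spacetime, the best result we know is the local theory of Gavrus, Jao and Tataru \cite{GJT}, which requires slightly more than finite energy. Equivariant stability of harmonic maps from the hyperbolic plane is studied in \cite{LOS}, and rotating degree one maps on $S^2$ appear, within the geodesic approximation, in \cite{Sp}. We know of no earlier result on non-equivariant perturbations of the maps of \cite{ST1,Sh}.

We borrow several methods. Stability is deduced from a conserved functional as in \cite{GSS}. The Fourier decomposition of the Hessian follows the analysis of Ginzburg--Landau vortices in \cite{Mi}, and uniqueness comes from a convexity argument of the type in \cite{BO}. Section 4 is Tao's renormalization argument, carried out with a source term. Linear instability arises from a Krein collision, and the passage to nonlinear instability is the scheme of \cite{GS}.

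\subsection{General Outline}

Section 2 constructs the ground states and derives bounds on their profiles.

Section 3 is the core of the paper. Among all maps the ground state is a saddle point of $\cG_\omega$, so the argument of \cite{ST1,Sh} cannot be used. However, the rotations of the domain and of the target give two conserved charges, and $\uu$ is critical for a one-parameter family of combinations of these with the energy. In cases (a) and (b) we find a combination whose Hessian is positive. For $l\ge2$ we show that such positivity is eventually lost, and that an unstable mode appears when this happens.

Section 4 proves that solutions stay smooth as long as the energy does not concentrate. Section 5 combines these results.

\section{Existence of Stationary Wave Maps}

Set $s=\int dr/f$ and $F=f^2$. The metric becomes $F(ds^2+d\theta^2)$ with $s\in\RR$ and $F=O(e^{-2|s|})$. Identifying an equivariant map with its restriction to $\theta=0$, we have $\cG_\omega=\pi\cH$, where
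\[
\cH(u)=\int_\RR|u_s|^2+W|Au|^2\,ds,\qquad W=l^2-\omega^2F .
\]

\begin{theorem}\label{exist}
Every minimizing sequence for $\cG_\omega$ in $X_l$ has a subsequence converging in $H^1$ to a ground state. Ground states are smooth and equal to $e^{(\gamma+l\theta)A}(\sin\varphi,0,\cos\varphi)$, where $\gamma$ is a constant and $\varphi:\RR\to(0,\pi)$ is one of finitely many solutions of
\begin{equation}\label{ode}
\varphi_{ss}=W\sin\varphi\cos\varphi,\qquad \varphi(-\infty)=0,\quad\varphi(\infty)=\pi .
\end{equation}
On the round sphere, with $s=0$ at the equator, there is only one minimizing profile. It satisfies $\varphi(-s)=\pi-\varphi(s)$ and $\varphi_s>0$.
\end{theorem}

\begin{proof}
A path between the polar angles $\alpha_1$ and $\alpha_2$ contributes at least $2l|\cos\alpha_1-\cos\alpha_2|$ to $\int|u_s|^2+l^2|Au|^2$. Equality holds along the harmonic profiles $2\arctan e^{l(s-s_0)}$, so $\inf\cH<4l$.

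A minimizing sequence has a subsequence converging weakly in $H^1$, and locally uniformly in $s$, to a map $u$ which tends to a pole at each end. The term containing $F$ converges. Hence $\inf\cH\ge\cH(u)+4lj$, where $j$ is the number of ends at which $u$ tends to the wrong pole. If $j=0$, then $u$ is a minimizer and the convergence is strong. If $j=2$, reflecting $u$ in the equatorial plane gives an element of $X_l$ below the infimum.

Suppose $j=1$, and say that both limits are the north pole. Then $\cH(u)<0$, so $u$ is not constant. There is a point $s_1$ at which $u$ is not the north pole and such that $(s_1,\infty)$ makes a nonnegative contribution to $\cH(u)$. Indeed $W>0$ for large $s$; and if $u$ is constant on a maximal half-line $[s_2,\infty)$, a point slightly to the left of $s_2$ will do, by Poincar\'e's inequality. Replace $u$ on $(s_1,\infty)$ by a harmonic profile running along a meridian to the south pole. The result lies in $X_l$ and has $\cH<\cH(u)+4l$, a contradiction.

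If $u$ is a minimizer, so is the meridian path with the same polar angle $\varphi$. Therefore $\varphi$ solves \eqref{ode}, $0<\varphi<\pi$, and the longitude of $u$ is constant. The map $u$ is a continuous weak solution of an elliptic system with quadratic growth, and so it is smooth.

The positive solutions of the ODE that vanish at $-\infty$ are $\varphi^\alpha\sim\alpha e^{ls}$ with $\alpha>0$. They are obtained by iterating a Volterra equation and depend analytically on $\alpha$. Their Cauchy data at $s=0$ therefore trace an immersed analytic arc, and the solutions tending to $\pi$ at $+\infty$ trace a second one. By the first part, the set of $\alpha$ for which $\varphi^\alpha$ is minimizing is compact in $(0,\infty)$. Near an accumulation point of this set the two arcs coincide. This gives a curve of critical points, on which $\cH$ is constant, so all nearby $\alpha$ are minimizing. The accumulation points thus form an open and compact subset of $(0,\infty)$, which must be empty.

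Now let $F=\sech^2s$. A minimizer takes the value $\pi/2$ at only one point $s_0$, since otherwise replacing $\varphi$ by $\pi-\varphi$ between two such points would give a minimizer with a corner. Suppose $s_0<0$, and put $\psi_\pm(t)=|\varphi(s_0\pm t)-\pi/2|$ for $t\ge0$. Since $F(s_0+t)>F(s_0-t)$, replacing $(\psi_+,\psi_-)$ by $(\min\psi_\pm,\max\psi_\pm)$ lowers $\cH$ unless $\psi_+\le\psi_-$. But $\psi_\pm$ have the same Cauchy data and
\[
\psi_\pm''=(\omega^2F(s_0\pm t)-l^2)\sin\psi_\pm\cos\psi_\pm ,
\]
so $\psi_+>\psi_-$ for small $t>0$. The case $s_0>0$ is symmetric. Hence $s_0=0$ and $\psi_+=\psi_-$.

On $s<0$ the function $\varphi_{ss}$ has the sign of the decreasing function $W$. Since $\varphi_s(-\infty)=0<\varphi_s(0)$, we get $\varphi_s>0$. Finally, in terms of $\Sigma=\sin^2\varphi$ the integrand of $\cH$ is $\Sigma_s^2/(4\Sigma(1-\Sigma))+W\Sigma$. Because $\Sigma(1-\Sigma)$ is strictly concave, averaging two different minimizers on $s<0$ would lower $\cH$.
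\end{proof}

From here to the end of Section 3 the sphere is round. We write
\[
x=-\tanh s,\quad \sigma=\sin\varphi,\quad c=\cos\varphi,\quad \Sigma=\sigma^2,\quad H=\varphi_s^2,\quad g=\frac{\varphi_s}{l\sigma},\quad z=\omega^2F .
\]
Then $F=1-x^2=-x_s$, and the northern hemisphere $s<0$ is $0<x<1$. Equation \eqref{ode} gives $H=\int_{-\infty}^sW\,d\Sigma$, so that
\begin{equation}\label{H}
W\Sigma<H\le l^2\Sigma,\qquad 0\le1-g\le 1-g^2\le z/l^2 .
\end{equation}
Since $(\log\tan\frac\varphi2)_s=lg$, it follows that $|\log\tan\frac\varphi2-ls|\le\omega^2/l$. A limit of minimizers is a minimizer, so uniqueness and dominated convergence show that $g$ and $\log\tan\frac\varphi2-ls$ depend continuously on $\omega\ge0$ in $L^\infty$. At $\omega=0$ the profile is $2\arctan e^{ls}$. In particular $\Sigma/F$, $H/F$ and $(1-|c|)/F$ are bounded and continuous in $\omega$, uniformly in $s$.

\begin{lemma}\label{profile}
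Let $l=1$ and $y=c/g$. For $0<x<1$ we have
\[
y\le x,\qquad g^2\ge\frac z{e^z-1},\qquad Fy_x=1-(1+E)y^2\quad\text{with }0\le E\le z .
\]
\end{lemma}

\begin{proof}
We have $Fc_x=g(1-c^2)\le1-c^2$ and $c=0$ at $x=0$, so $c\le x$. The function $v=1-g^2$ takes values in $[0,z]$, and as a function of $z$ it satisfies
\[
zv_z=\frac{gc}x(z-v).
\]
Hence $(zv)_z\le z$ and $v\le z/2$. Differentiating $y$ gives the stated equation with $E=z-2v$. Thus $Fy_x\le1-y^2$, and $y\le x$. Now $gc/x\le g^2$, so the equation for $v$ gives $(ze^{-z}g^{-2})_z\le e^{-z}$. Integrate from $z=0$.
\end{proof}

\section{The Second Variation}

For $0\le\nu<1$ let $Z=(\omega-l\nu)A+\nu\partial_\theta$. This operator is skew, and $Zu=\omega Au$. So for every $\nu$
\begin{equation}\label{EL}
-\Delta u+Z^2u=\Lambda u,\qquad\Lambda=|\nabla u|^2-\omega^2|Au|^2 .
\end{equation}
For $v\in H^1(M;\RR^3)$ define
\[
\cQ(v)=\int_M|\nabla v|^2-|Zv|^2-\Lambda|v|^2 .
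\]
We call $v$ tangent if $v\cdot u=0$. The two results of this section are as follows.

\begin{theorem}\label{pos}
Suppose that $l=1$, or that $l\ge2$ and $\omega$ is sufficiently small depending on $l$. Then there is $\nu\in(0,1)$ such that $\cQ(v)>0$ for every tangent $v$ that is not a multiple of $Au$.
\end{theorem}

\begin{theorem}\label{lin}
For each $l\ge2$ there is a nonempty open interval $J_l\subset(0,5l)$ such that, for $\omega\in J_l$, the linearization of \eqref{wm} at $e^{\omega tA}u$ has an exponentially growing solution.
\end{theorem}

Let $e_1=\partial_\varphi u$ and $e_2=Au/\sigma$. Tangent fields split $\cQ$-orthogonally into the modes $a(s)\cos k\theta\,e_1-b(s)\sin k\theta\,e_2$, their rotations, and the mode $k=0$, which is $ae_1+be_2$. Using $Ae_1=ce_2$ and $Ae_2=-ce_1-\sigma u$, we find that on each mode $\cQ$ is a positive multiple of $P_{k,k\nu}$, where
\begin{gather*}
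P_{k,\mu}(a,b)=\int_\RR a_s^2+b_s^2+(k^2-\mu^2F)(a^2+b^2)-4(kl-\mu\omega F)c\,ab+V_1a^2+V_2b^2\,ds,\\
V_1=W\cos2\varphi,\qquad V_2=Wc^2-H .
\end{gather*}
Differentiating the profile gives
\begin{equation}\label{jac}
(-\partial_s^2+V_1)\varphi_s=2\omega^2xF\sigma c,\qquad(-\partial_s^2+V_2)\sigma=0 .
\end{equation}

Let $L_{k,\mu}$ be the operator of $P_{k,\mu}$ on $L^2(F\,ds)^2$. It has compact resolvent, and we denote its lowest eigenvalue by $\lambda_k(\mu,\omega)$. By Section 2, $L_{k,\mu}$ differs from its value at $\mu=\omega=0$ by a bounded matrix potential, which is polynomial in $\mu$ and continuous in $\omega\ge0$. The same computation as above shows that, if $L_{k,\mu}(a,b)=0$ for some complex $\mu$, then
\begin{equation}\label{mode}
e^{\omega tA}\operatorname{Re}\big[e^{i(k\theta+\mu t)}(ae_1+ibe_2)\big]
\end{equation}
solves the linearized equation.

\begin{lemma}\label{PF}
For $\omega>0$ and real $\mu$ the eigenvalue $\lambda_k(\mu,\omega)$ is simple. Its eigenfunction can be chosen with $b>|a|$, and then $a$ is odd and $b$ is even in $s$.
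\end{lemma}

\begin{proof}
In the variables $\psi_\pm=b\pm a$ the only off-diagonal term of $P_{k,\mu}$ is $-\frac12(V_1-V_2)\psi_+\psi_-$. By \eqref{H}, $V_1-V_2=H-W\Sigma>0$. So the Perron--Frobenius argument gives simplicity and $\psi_\pm>0$. The form is invariant under $\psi_\pm(s)\mapsto\psi_\mp(-s)$, which gives the parity.
\end{proof}

\subsection{Degree One}

\begin{lemma}\label{one}
Let $l=1$, $m=\min\big(1,\frac{2\omega^2}{4+\omega^2}\big)$ and $\nu=m/\omega$. Then $\lambda_1(\nu,\omega)>0$.
\end{lemma}

\begin{proof}
Note that $\nu\le\frac12$. If $\omega\le2$, then $\omega^2=4m/(2-m)$ and $\nu^2=m(2-m)/4$.

Write the lowest eigenfunction as $a=p\varphi_s/f$, $b=q\sigma/f$, and regard $p$ and $q$ as functions of $x\in[0,1]$. They are bounded, and $p(0)=0$ by Lemma \ref{PF}. It follows from \eqref{jac} that
\[
(-\partial_s^2+1+V_1)\frac{\varphi_s}f=\frac{2x\sigma c}f,\qquad(-\partial_s^2+1+V_2)\frac\sigma f=\frac{2xc\varphi_s}f .
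\]
Put $n=-\Sigma_x=2gc\Sigma/F$ and $\tilde p=p/x$. Integration by parts gives
\begin{multline}\label{pq}
\tfrac12P_{1,\nu}=\int_0^1H\Big(p_x^2-\frac{\nu^2p^2}F\Big)+\Sigma\Big(q_x^2-\frac{\nu^2q^2}F\Big)\\
+nx\Big[\Big(\frac1F-m\Big)(\tilde p-q)^2+(m-1)\tilde p^2+mq^2\Big]dx .
\end{multline}
We bound the first two terms by Hardy inequalities. All boundary terms below vanish.

\medskip\noindent\emph{Step 1.} We claim that
\begin{equation}\label{hq}
\int_0^1\Sigma\Big(q_x^2-\frac{\nu^2q^2}F\Big)\ge-\kappa\int_0^1nxq^2,\qquad\kappa=\tfrac32\nu^2+\tfrac{11}{40}m^2 .
\end{equation}
Let $h=h_0+\nu^2c$ with $h_0=\frac m2\tan\frac{mx}2$. Expanding $\int\Sigma(q_x+hq)^2\ge0$, we see that it suffices to prove
\[
\Phi:=F(h_x-h^2)-\nu^2+2gc(\kappa x-h)\ge0 .
\]
We have $F(h_{0,x}-h_0^2)=\nu^2z/4$ and $h_0\le(\frac14+\frac{m^2}{40})m^2x$. With $d=g-1+z/4$, this gives
\[
\Phi/\nu^2\ge d+3gc(x-c)-Fc(2h_0+\nu^2c).
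\]
Furthermore
\[
F(2h_0+\nu^2c)\le xz\Big(\frac{\nu^2}2+\frac{m^2\nu^2}{20}+\frac{\nu^2}{\omega^2}\Big)\le\frac{xz}4 ,
\]
because the bracket equals $\frac14-\frac{m^2}{16}+\frac{m^2\nu^2}{20}$ for $\omega\le2$ and is at most $\frac15$ for $\omega\ge2$. Using $c\le gx$ and $z/4=d+1-g$, we arrive at
\[
\Phi/\nu^2\ge d(1-cx)+cx(1-g)(3g-1).
\]
Comparing Taylor coefficients shows that $(e^z-1)/z\le(1-z/4)^{-2}$ for $z<4$. So $d\ge0$ by Lemma \ref{profile}, and $\Phi\geq0$ whenever $g\ge\frac13$.

If $g<\frac13$, then $cx\le g$ reduces our task to $d\ge g(1-3g)$, that is, to $3g^2\ge1-z/4$. Lemma \ref{profile} forces $z>\frac{10}3$ in this case. For $\frac{10}3<z\le4$ it gives $3g^2\ge12/(e^4-1)>\frac16$, and for $z>4$ there is nothing to prove.

\medskip\noindent\emph{Step 2.} Let $0<\beta\le1$, and assume that $\tau=\omega^2-\nu^2-\beta/2$ is positive. We claim that
\begin{equation}\label{hp}
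\int_0^1H\Big(p_x^2-\frac{\nu^2p^2}F\Big)\ge\int_0^1nx\big[(1-\beta-\tfrac32\nu^2)x^2+\eta F\big]\tilde p^2,
\end{equation}
where
\[
\eta=(1-\beta)(1-\tau)+\frac{\beta\tau^2}{e^\tau-1-\tau}.
\]
Define a function of $F$ by
\[
\zeta(F)=1-\beta+\beta\,\frac{e^{\tau F}-1-\tau F}{F(e^\tau-1-\tau)} .
\]
It is increasing and convex, and goes from $1-\beta$ to $1$. Hence $1-\zeta\ge\beta x^2$. Expand $\int H(p_x-hp)^2\ge0$ with $h=\zeta/x-\nu^2y$, and use $H_x=-(1-z)n$, $H=Fn/(2y)$ and Lemma \ref{profile}. The left side of \eqref{hp} is then at least $\int nxV\tilde p^2$, with
\[
V=(1-z+\nu^2F)\zeta+\frac{xF}y\Big(\zeta'+\frac{\zeta(1-\zeta)}{2x^2}\Big)-\frac{\nu^2xy}2(3-2z+E+\nu^2F).
\]
Since $y\le x$, $E\le z$ and $\nu^2F\le z$,
\[
V\ge(F\zeta)'-\tau F\zeta-\tfrac32\nu^2x^2=(1-\beta-\tfrac32\nu^2)x^2+\eta F .
\]

\medskip\noindent\emph{Step 3.} Put $B=m-\kappa$. Then $B=\frac m4+\frac{m^2}{10}$ for $\omega\le2$, and $B\ge\frac7{20}$ for $\omega\ge2$. As $0<B\le m$,
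\[
(F^{-1}-m)(\tilde p-q)^2+Bq^2\ge B(1-mF)\tilde p^2 .
\]
Choose $\beta=\min(1,m+B-\frac32\nu^2)$. Then \eqref{pq}, \eqref{hq} and \eqref{hp} give
\[
\tfrac12P_{1,\nu}\ge\Gamma\int_0^1nxF\tilde p^2,\qquad\Gamma=m-1+\eta+B(1-m).
\]
If $p\equiv0$, they give $\frac12P_{1,\nu}\ge B\int nxq^2>0$. So it remains to prove that $\Gamma>0$. Comparing Taylor coefficients, we have $\tau^2/(e^\tau-1-\tau)\ge2(1-\tau/6)^2$ for $\tau<6$.

Let $\omega\ge2$, so that $\Gamma=\eta$. This is positive if $\beta=1$. Otherwise $\beta=\frac{69}{40}-3\omega^{-2}\ge\frac{39}{40}$ and $\omega^2<\frac{120}{29}$. Then $0<\tau<\frac72$, and $\eta\ge-\frac1{16}+\frac{39}{20}(\frac5{12})^2>0$.

Let $\omega\le2$. Then $\beta=\frac m2+\frac{19}{40}m^2$ and $\tau=\frac{4m}{2-m}-\frac34m+\frac{m^2}{80}$, so
\[
\tfrac54m+m^2\le\tau\le\frac{m(2.5+0.775m)}{2-m}.
\]
It follows that
\begin{align*}
\Gamma&\ge m+B(1-m)+\beta-\tau\Big(1-\frac\beta3-\frac{\beta\tau}{18}\Big)\\
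&\ge m(1.75+0.325m-0.1m^2)-\frac{m(2.5+0.775m)}{2-m}\Big(1-\frac m6-0.19m^2-0.06m^3\Big).
\end{align*}
Expanding, and then using $m^j\ge1-j(1-m)$, we obtain
\[
\frac{2-m}m\,\Gamma\ge1-1.46m+0.07m^2+0.39m^3+0.04m^4\ge0.03 .\qedhere
\]
\end{proof}

\subsection{Higher Degree}

For $1\le k\le l$ let $\xi=-\sinh ks$ and $\chi=\cosh ks$. The pair $w_*=(\varphi_s\xi,\,l\sigma\chi)$ is bounded and belongs to the form domain. By \eqref{jac},
\begin{equation}\label{Lw}
L_{k,\mu}w_*=\big(2\sigma c[\omega^2x\xi+(l\mu\omega-k\omega^2)\chi]-\mu^2\varphi_s\xi,\ \ 2\mu\omega c\varphi_s\xi-\mu^2l\sigma\chi\big).
\end{equation}
Pairing with $w_*$,
\begin{equation}\label{Pw}
P_{k,\mu}(w_*)=2\int_{-\infty}^0F\Big[\Sigma_s\big(\omega^2x\xi^2+(2l\mu\omega-k\omega^2)\xi\chi\big)-\mu^2(H\xi^2+l^2\Sigma\chi^2)\Big]ds .
\end{equation}
On $s<0$ we have $0<x\xi<\chi$ and $\Sigma_s>0$. So \eqref{Pw} is negative at $\mu=0$, which shows that $u$ is always a saddle point of $\cG_\omega$.

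\begin{lemma}\label{small}
Let $l\ge2$, $\epsilon=1/(2l)$ and $\nu=(1-\epsilon)\omega/l$. If $\omega$ is small, then $\lambda_k(k\nu,\omega)>0$ for $1\le k\le l$.
\end{lemma}

\begin{proof}
Restrict to pairs with $a$ odd and $b$ even. At $\omega=0$ the problem in this class is a scalar one for $\psi_+$. Its lowest eigenvalue is simple and equals zero, since $w_*$ is a null vector with $\psi_+>0$. So the lowest eigenfunction, suitably normalized, converges to $w_*$ as $\omega\to0$. Pairing it with \eqref{Lw} shows that $\lambda_k/\omega^2$ converges to a positive multiple of $I_k=\lim P_{k,k\nu}(w_*)/(2\omega^2)$.

From now on the profile is the one at $\omega=0$, so $c=\tanh l|s|$ for $s<0$. Put $K=k\chi/\xi$ and $\langle h\rangle=\int_{-\infty}^0F\Sigma\xi^2h\,ds$. Then \eqref{Pw} gives
\[
I_k=\big\langle2lc\,(x+(1-2\epsilon)K)-(1-\epsilon)^2(K^2+k^2)\big\rangle .
\]
Integrating $(F\Sigma\xi\chi)_s$ and $(F\Sigma\xi^2x)_s$ over $s<0$, we find
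\[
\langle K^2+k^2\rangle=\langle2K(x+lc)\rangle,\qquad\langle2xK\rangle=\langle2lcx+3x^2-1\rangle .
\]
Since $cK\le l$, with equality for $k=l$, we deduce that $I_k\ge\langle\mathcal B\rangle$, again with equality for $k=l$, where
\[
\mathcal B=(1-\epsilon)^2(1-3x^2)+(2-\epsilon)cx-\tfrac12 .
\]
Now $(1-\epsilon)^2>\frac12$ and $c/x$ decreases in $x$. Thus $\mathcal B/x^2$ decreases, and $\mathcal B$ changes sign at most once, from positive to negative. The ratio $\sinh^2ks/\sinh^2ls$ is nonincreasing in $|s|$. Hence $I_k$ is at least a positive multiple of $I_l$.

Finally, integrating by parts with $Fc_x=l\Sigma$,
\[
I_l=\int_0^1c^2\mathcal B\,dx=\int_0^1\Sigma\,(3x^2+l-\tfrac34)\,dx-\tfrac12 .
\]
The quantity $l\int_0^1\Sigma\,dx=\int_0^\infty\sech^2t\,\sech^2(t/l)\,dt$ increases with $l$, and equals $4-\pi$ when $l=2$. So $I_l\ge\frac58(4-\pi)-\frac12>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pos}]
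Take $\nu$ from Lemma \ref{one} or Lemma \ref{small}. These lemmas treat the modes $1\le k\le l$. In both cases $l\nu\le\omega$ and $\nu\omega\le l$, so $|l-\nu\omega F|\le l(1-\nu^2F)$. Therefore, for $k>l$,
\[
P_{k,k\nu}-P_{l,l\nu}\ge(k-l)^2\int(1-\nu^2F)(a^2+b^2)\,ds .
\]
For $k=0$, \eqref{jac} gives
\begin{equation}\label{zero}
P_{0,0}(\varphi_sh_1,\sigma h_2)=\int Hh_{1,s}^2+\omega^2xF\Sigma_sh_1^2+\Sigma h_{2,s}^2\,ds .
\end{equation}
Since $x\Sigma_s>0$ for $s\neq0$, this is positive except on multiples of $(0,\sigma)$, which represents $Au$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lin}]
Take $k=l$ and let $\lambda^*(\omega)=\max_{\mu\in\RR}\lambda_l(\mu,\omega)$. The function $\lambda_l+\mu^2$ is an infimum of affine functions of $\mu$. So $\lambda_l$ is strictly concave in $\mu$, the maximum is attained, and $\lambda^*$ is continuous. By Lemma \ref{small}, $\lambda^*>0$ for small $\omega$.

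By \eqref{Pw}, $\lambda_l<0$ whenever $\mu\le(l-1)\omega/(2l)$. A second test pair gives
\[
P_{l,\mu}(0,\sigma f^l)=\int\big[(l(l+1)-\mu^2)F\Sigma-lx\Sigma_s\big]f^{2l}\,ds,
\]
so $\lambda_l<0$ also for $\mu\ge\sqrt{l(l+1)}$. Consequently $\lambda^*<0$ for all $\omega\ge2l\sqrt{l(l+1)}/(l-1)$, and this threshold is less than $5l$.

Let $\omega_*$ be the largest zero of $\lambda^*$, and let $\lambda_l(\mu_*,\omega_*)=0$. By Lemma \ref{PF} this eigenvalue is simple. For $\omega$ near $\omega_*$, it therefore extends holomorphically to a fixed complex neighborhood of $\mu_*$, continuously in $\omega$. The extension at $\omega_*$ is not identically zero. By Hurwitz's theorem it has a zero $\mu$ near $\mu_*$ for every $\omega$ in an interval $J_l=(\omega_*,\omega_*+\epsilon)$. This zero is not real, because $\lambda^*(\omega)<0$. Then $\bar\mu$ is a zero too, and one of the two makes \eqref{mode} grow exponentially. The growing mode has $a$ odd and $b$ even.
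\end{proof}

\section{Regularity}

We write $U[t]=(U(t),U_t(t))$.

\begin{theorem}\label{reg}
There is $\epsilon_0>0$ with the following property. Let $U$ be a smooth wave map on $M\times[0,T)$, and assume either that $M$ is round or that $U$ is equivariant. Suppose that for some $\rho>0$, and all $t<T$, the energy of $U[t]$ in each ball of radius $\rho$ is at most $\epsilon_0$. Then $U$ extends smoothly beyond $T$.
\end{theorem}

In both cases we reduce to the following equation on $\RR^{1+2}$, where $\Box=\partial^\alpha\partial_\alpha$:
\begin{equation}\label{flat}
\Box\phi=-\phi\,(\partial^\alpha\phi\cdot\partial_\alpha\phi)+G,\qquad G=b^\alpha\partial_\alpha\phi+\beta\,Y(\phi).
\end{equation}
Here $Y(\phi)=A^2\phi+|A\phi|^2\phi$, and $b^\alpha,\beta$ are smooth functions supported in the spatial ball of radius $2$. The constraint $|\phi|=1$ is preserved, since $G$ is tangent to the sphere.

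\begin{proposition}\label{prop}
There is $\epsilon>0$ such that the following holds. If $\|b\|_{C^{10}}+\|\beta\|_{C^{10}}\le\epsilon^3$, and the data are smooth, constant outside a compact set and of energy at most $\epsilon^4$, then \eqref{flat} has a smooth solution for $0\le t\le1$.
\end{proposition}

Let $\phi_k=P_k\phi$ be the spatial Littlewood--Paley pieces; the constant at infinity is included in $\phi_{<k}$. We use the spaces $S=S[I]$ and $N=N[I]$ of \cite{Tat,T}, in the form given in \cite[Proposition 2.3]{StT}. They are invariant under spatial translations, and the $S$ norm is subadditive over adjacent time intervals, up to a constant. It controls $\|\partial\phi_k\|_{L^\infty L^2}$, and
\[
\|\phi\|_S^2=\|\phi\|_{L^\infty}^2+\sum_k\|\phi_k\|_S^2,\qquad\|R\|_N^2=\sum_k\|R_k\|_N^2\lesssim\|R\|_{L^1L^2}^2 .
\]
For some $\delta\in(0,1)$ the following estimates hold:
\begin{align}
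\|\phi_k\|_S&\lesssim\|\phi_k[0]\|_{\dot H^1\times L^2}+\|\Box\phi_k\|_N,\label{en}\\
\|\phi_{<k+O(1)}\psi_k\|_S&\lesssim\|\phi\|_S\|\psi_k\|_S,\label{S1}\\
\|P_k(\phi_i\psi_j)\|_S&\lesssim2^{k-\max(i,j)}\|\phi_i\|_S\|\psi_j\|_S,\label{S2}\\
\|P_k(\phi_{<k+O(1)}R_k)\|_N&\lesssim\|\phi\|_S\|R_k\|_N,\label{N1}\\
\|P_k(\phi_iR_j)\|_N&\lesssim2^{-\delta(k-j)_+}\|\phi_i\|_S\|R_j\|_N,\label{N2}\\
\|P_k(\partial^\alpha\phi_i\,\partial_\alpha\psi_j)\|_N&\lesssim2^{-\delta(\max(i,j)-k)}\|\phi_i\|_S\|\psi_j\|_S,\label{bi}\\
\|P_k(\chi_i\,\partial^\alpha\phi_j\,\partial_\alpha\psi_n)\|_N&\lesssim2^{-\delta(\max(i,j,n)-k)-\delta(i-\min(j,n))_+}\|\chi_i\|_S\|\phi_j\|_S\|\psi_n\|_S.\label{tri}
\end{align}
By \eqref{S1} and \eqref{S2}, $S$ is an algebra. We will also use that $P_k(\phi\psi)-\phi\psi_k$ is a superposition, of bounded mass, of products of translates of $2^{-k}\nabla\phi$ and $\psi$.

\begin{proof}[Proof of Proposition \ref{prop}]
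Let $\kappa_n=\min(2^{-2n},2^{\delta n/2})$. Let $d_k=\|\phi_k[0]\|_{\dot H^1\times L^2}$, increased by $\epsilon^2$ when $k=0$, and put $c_k=C_0\sup_j\kappa_{k-j}d_j$ with $C_0$ a large absolute constant. For small $\epsilon$ we have $\|c\|_{\ell^2}\le\epsilon$ and $c_k\ge\kappa_{k-j}c_j$. Also $c_k\le C_\phi\kappa_k$, where $C_\phi$ depends on the data. We will prove that, on any $I=[0,T']\subset[0,1]$ where $\phi$ is smooth,
\begin{equation}\label{boot}
\|\phi_k\|_S\le c_k\ \text{ for all }k\quad\Longrightarrow\quad\|\phi_k\|_S\lesssim d_k+\epsilon c_k\ \text{ for all }k .
\end{equation}
This suffices. On a compact interval of existence $\|\Box\phi_k\|_{L^2}$ is bounded by a multiple of $\kappa_k$. So \eqref{en} and subadditivity let us start \eqref{boot}, and propagate its hypothesis in steps of fixed length. Thus $\|\partial\phi\|_{L^\infty}\lesssim\sum2^kc_k<\infty$ throughout the lifespan, and the classical continuation criterion applies.

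In what follows an \emph{error} is a function whose $N$ norm is $\lesssim\epsilon c_k$.

\medskip\noindent\emph{Step 1: the paradifferential equation.} Let $h$ be $\partial_\alpha\phi$ or $Y(\phi)$. By \eqref{S1} and \eqref{S2}, $\|h_{<0}\|_{L^\infty}\lesssim1$ and $\|h_j\|_{L^\infty L^2}\lesssim c_j$ for $j\ge0$. Multiplying by the test functions $b$ and $\beta$, we get $\|G_k\|_{L^1L^2}\lesssim\epsilon^3(\kappa_k+c_k)$. So $G_k$ is an error.

Next expand $P_k(\phi\,\partial^\alpha\phi\cdot\partial_\alpha\phi)$ dyadically. Let $i$ be the frequency of the first factor, and let $j\le n$ be those of the other two.
\begin{itemize}
\item If $j\ge k-20$, apply \eqref{N1} and \eqref{bi} to the part $i<k-30$, and \eqref{tri} to the rest. The gain $2^{-\delta(\max(i,n)-k)}$ beats the growth of $c$, and the sum is an error.
\item If $j<k-20$ and $i\ge j-10$, then \eqref{tri} gives $2^{-\delta(\max(i,n)-k)-\delta(i-j)_+}c_ic_jc_n$. Either $n\ge k-5$ or $i=k+O(1)$. In both cases Young's inequality bounds the sum by $\epsilon^2c_k$.
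\item In the remaining terms the first factor is $\phi_{<j-10}$, and $n=k+O(1)$. Moving $P_k$ onto the last factor costs $2^{j-k}c_jc_k$, by \eqref{N1} and \eqref{bi}. This sums to an error.
\end{itemize}
Hence $\Box\phi_k=-2\sum_{j<k-20}\phi_{<j-10}(\partial^\alpha\phi_j\cdot\partial_\alpha\phi_k)$ up to an error. The same expansion, applied to $\partial^\alpha\phi\,(\phi\cdot\partial_\alpha\phi)=0$, shows that
\begin{equation}\label{orth}
\sum_{j<k-20}\partial^\alpha\phi_j\,(\phi_{<j-10}\cdot\partial_\alpha\phi_k)+\sum_{j<k-20}\partial^\alpha\phi_k\,(\phi_{<j-10}\cdot\partial_\alpha\phi_j)
\end{equation}
is an error.

Put $r_j=\phi_{<j-10}\cdot\phi_j$. Since $P_j|\phi|^2=0$, the function $r_j$ is a commutator plus a high-high interaction, and $\sum_j\|r_j\|_S\lesssim\sum_{i,j}2^{-|i-j|}c_i(c_i+c_j)\lesssim\epsilon^2$. Write $\phi_{<j-10}\cdot\partial_\alpha\phi_j=\partial_\alpha r_j-\partial_\alpha\phi_{<j-10}\cdot\phi_j$. Then \eqref{bi} and \eqref{tri} show that the second sum in \eqref{orth} is an error, and so the first is as well. Therefore
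\begin{equation}\label{para}
\Box\phi_k=2\sum_{j<k-20}\cA_j^\alpha\partial_\alpha\phi_k+R_k,\qquad\cA_j^\alpha=\partial^\alpha\phi_j\,\phi_{<j-10}^T-\phi_{<j-10}\,\partial^\alpha\phi_j^T,
\end{equation}
where $R_k$ is an error.

\medskip\noindent\emph{Step 2: the gauge.} Choose $j_0$ with $\sum_{j<j_0}c_j\le\epsilon$. By \eqref{N1} and \eqref{bi}, the terms $j<j_0$ in \eqref{para} add up to an error. Define matrices by
\[
O_j=\mathrm{Id}+\sum_{j_0\le i<j}V_i,\qquad V_j=-O_{j-10}\big(\phi_j\phi_{<j-10}^T-\phi_{<j-10}\phi_j^T\big).
\]
Then $V_j$ has frequency comparable to $2^j$. By antisymmetry, $O_{j+1}O_{j+1}^T-O_jO_j^T$ is a sum of products of $V_j$ with $V_i$, where $j-10\le i\le j$. By induction on $j$, using the formula for the $S$ norm and the fact that almost orthogonal matrices are bounded, we obtain
\[
\|O_j\|_S\lesssim1,\qquad\|V_j\|_S\lesssim c_j,\qquad\|O_jO_j^T-\mathrm{Id}\|_S\lesssim\epsilon^2 .
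\]
A Neumann series then gives $\|O_j^{-1}\|_S\lesssim1$.

We claim that, for any $\psi$ and $k\ge j+10$,
\begin{equation}\label{boxV}
\|(\Box V_j)\psi_k\|_N\le D_j2^{-\delta(k-j)}\|\psi_k\|_S\quad\text{with }D_j\le\epsilon .
\end{equation}
First, for $k\ge j+5$,
\begin{equation}\label{boxphi}
\|(\Box\phi_j)\psi_k\|_N\lesssim\epsilon c_j2^{-\delta(k-j)}\|\psi_k\|_S .
\end{equation}
To see this, insert \eqref{para} and apply \eqref{N2} to $R_j$. For the term with $\cA_i$, use \eqref{tri} with $\phi_{<i-10}\psi_k$ as the undifferentiated factor; this gains $2^{-\delta(k-i)}$.

Now expand $\Box V_j$ by the Leibniz rule, and absorb every undifferentiated factor into $\psi_k$ by \eqref{S1}. If $\Box$ falls on a piece of $\phi$, use \eqref{boxphi}. If it falls on $O_{j-10}$, use \eqref{boxV} at lower indices. If the two derivatives fall on different factors, use \eqref{tri}. Each term keeps a factor $c_j$ from $\phi_j$, and the sums over lower frequencies are geometric. Thus $D_j\lesssim c_j(\epsilon+\sup_{i<j}D_i)$, which proves \eqref{boxV} by induction.

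\medskip\noindent\emph{Step 3: the renormalized equation.} Let $O=O_{k-20}$. Up to an error,
\[
\Box(O\phi_k)=2\sum_{j_0\le j<k-20}(O\cA_j^\alpha+\partial^\alpha V_j)\partial_\alpha\phi_k+(\Box O)\phi_k .
\]
The last term is an error by \eqref{boxV}. The matrix $O\cA_j+\partial V_j$ equals $\sum_{j-10\le i<k-20}V_i\cA_j$ plus the terms of $\partial V_j$ in which the derivative falls on some $V_i$ or $\phi_i$ with $i<j-10$. In the first group the undifferentiated factor is $V_i\phi_{<j-10}$. In the second it has frequency $2^j$. So by \eqref{tri}, or by \eqref{N1} and \eqref{bi} when $|i-j|\le10$, each term contributes at most a multiple of $2^{-\delta|i-j|}c_ic_jc_k$. The sum is $\lesssim\epsilon^2c_k$.

The data of $O\phi_k$ have norm $\lesssim d_k+\epsilon c_k$. Hence \eqref{en} and the bound on $O^{-1}$ give \eqref{boot}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{reg}]
It suffices to extend $U$ to a neighborhood of each point $(x_0,T)$. Let $t_0=T-\tau$, with $\tau$ small.

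Suppose $M$ is round, and use polar coordinates centered at $x_0$. In the Penrose coordinates $t'\pm|y|=2\tan\frac{t-t_0\pm r}2$, the spacetime metric is $\Omega^2(-dt'^2+dy^2)$ with $\Omega$ smooth and positive. So \eqref{wm} becomes \eqref{flat}, with $b^\alpha=-\partial^\alpha\log\Omega$ and $\beta=0$.

Suppose $U$ is equivariant. If $x_0$ is the pole $r=0$, then in the coordinates $y=re^{i\theta}$ the map solves \eqref{flat} with
\[
G=-\Big(\frac{f'}f-\frac1r\Big)U_r-l^2\Big(\frac1{f^2}-\frac1{r^2}\Big)Y(U).
\]
The coefficients are smooth in $y$, because $f(r)/r$ is a smooth even function. The other pole is treated in the same way. If $x_0$ is not a pole, regard $U(r,0,t)$ as a function of $y_1=r$ that is independent of $y_2$. It solves \eqref{flat} with $G=-(f'/f)U_r-(l^2/f^2)Y(U)$.

In each case rescale lengths by $2\tau$, and cut off the coefficients between the radii $1$ and $2$. Their $C^{10}$ norms are then $O(\tau)$. The data at time $t_0$ have energy $\lesssim\epsilon_0$ in the ball of radius $2$. Choose a circle of radius between $\frac32$ and $2$ on which the oscillation is $\lesssim\epsilon_0^{1/2}$, and interpolate from it to a constant. This produces smooth data of energy $\lesssim\epsilon_0$ which agree with the given ones on the unit ball. Proposition \ref{prop} gives a smooth solution. By finite speed of propagation it coincides with $U$ in the cone over the unit ball, for $t<T$. That cone contains a neighborhood of $(x_0,T)$.
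\end{proof}

\section{Stability}

For a ground state $u$ and a solution $U$, put
\[
d(t)=\inf_\gamma\|U[t]-e^{\gamma A}\uu\|_{H^1\times L^2}.
\]

\begin{theorem}\label{stab}
\begin{enumerate}
\item[(i)] Let $M$ be round, and let $(l,\omega)$ be as in Theorem \ref{pos}. There are $\delta_0,C>0$ such that all smooth data with $d(0)<\delta_0$ give a global smooth wave map, and $\sup_{t\in\RR}d(t)\le Cd(0)$.
\item[(ii)] Let $(l,\omega)$ be as in (i), and suppose that $\|F\cosh^2s-1\|_{L^\infty}$ is sufficiently small. Then the estimate in (i) holds for every ground state on $M$, for as long as the solution is smooth.
\item[(iii)] Let $M$, $l$, $\omega$ and the ground state $u$ be arbitrary. For each $\epsilon>0$ there is $\delta>0$ such that smooth $l$-equivariant data with $d(0)<\delta$ give a global smooth wave map with $\sup_td(t)<\epsilon$.
\end{enumerate}
\end{theorem}

\begin{proof}
The energy and the charges $\int U_t\cdot AU$ and $\int U_t\cdot\partial_\theta U$ are conserved. So is their combination
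\[
\mathcal F(U[t])=\frac12\int_M|U_t-ZU|^2+|\nabla U|^2-|ZU|^2 .
\]
It is invariant under $e^{\gamma A}$. If $w=U(t)-u$, then $u\cdot w=-\frac12|w|^2$. So \eqref{EL} gives the exact identity
\begin{equation}\label{exact}
2\mathcal F(U[t])-2\mathcal F(\uu)=\|U_t-ZU\|_{L^2}^2+\cQ(w).
\end{equation}

For (i), take $\nu$ from Theorem \ref{pos}. There is a constant $K$ such that, for all $w\in H^1(M;\RR^3)$,
\begin{equation}\label{coer}
K^{-1}\|w\|_{H^1}^2\le\cQ(w)+K\|u\cdot w\|_{L^2}^2+K\langle w,Au\rangle_{L^2}^2 .
\end{equation}
Otherwise there are $w_n$ of norm one which violate \eqref{coer} with $K=n$. Any weak limit $v$ is tangent and orthogonal to $Au$. The principal part of $\cQ$ is at least $(1-\nu^2)\|\nabla w\|_{L^2}^2$, and the remaining terms are weakly continuous. Hence $\cQ(v)\le0$, so $v=0$ by Theorem \ref{pos}. But then $\nabla w_n\to0$ in $L^2$, which is a contradiction.

While $d(t)$ is small, rotate $U(t)$ by the $e^{\gamma A}$ that brings it closest to $u$ in $L^2$. Then $\langle w,Au\rangle=0$, $\|w\|_{H^1}\lesssim d(t)$ and $\|u\cdot w\|_{L^2}\lesssim\|w\|_{H^1}^2$. From \eqref{exact} and \eqref{coer} we get $d(t)^2\lesssim d(0)^2+d(t)^4$. By continuity, $d(t)\le Cd(0)$ throughout the lifespan. The energy of $U[t]$ in a ball is thus at most twice that of $\uu$, plus $O(\delta_0^2)$. Theorem \ref{reg} shows that the solution is global.

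For (ii), identify $M$ conformally with the round sphere, and let $\|F\cosh^2s-1\|_{L^\infty}\to0$. The ground states then form a minimizing sequence for the round problem. After a rotation they converge in $H^1$ to the round ground state. By \eqref{ode} and the Volterra equation at the two ends, they converge uniformly, and their gradients converge boundedly away from the poles. So the right side of \eqref{coer} converges in norm as a quadratic form on $H^1$. Thus \eqref{coer} persists with a larger $K$, and the argument for (i) applies.

For (iii), take $\nu=0$, so that $\mathcal F=\frac12\|U_t-\omega AU\|_{L^2}^2+\cG_\omega(U)$. As in \cite{ST1,Sh}, equivariant data converging to $\uu$ give solutions whose values, at arbitrary times, form a minimizing sequence in $X_l$, with $U_t-\omega AU\to0$. By Theorem \ref{exist}, $U[t]$ stays as close as we wish to a finite union of disjoint circles. By continuity it stays near the circle at which it starts. Theorem \ref{reg} again gives global smoothness.
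\end{proof}

\begin{theorem}\label{instab}
Let $M$ be round, $l\ge2$ and $\omega\in J_l$. There are $\epsilon_1>0$, times $t_n>0$, and smooth wave maps $U_n$ on $M\times[0,t_n]$, such that $U_n[0]\to\uu$ in $C^\infty$ and
\[
\|U_n(t_n)-R_1u\circ R_2\|_{L^2}\ge\epsilon_1\qquad\text{for all }R_1,R_2\in SO(3).
\]
\end{theorem}

\begin{proof}
We work with maps that commute with the equatorial reflections of the two spheres, a class which \eqref{wm} preserves. Write $U=e^{\omega tA}(\sqrt{1-|v|^2}\,u+v)$ with $v$ tangent. In this class the $e_1$ component of $v$ is odd in $s$ and the $e_2$ component is even.

The field $v$ solves an autonomous semilinear wave system, whose nonlinearity is smooth and at least quadratic on $H^3\times H^2$. The generator of the linear part is a compact perturbation of a skew-adjoint operator. By Theorem \ref{lin} it has an eigenvalue with positive real part in our class. So the largest real part $\gamma>0$ of an eigenvalue is attained, and the linear group has norm $\lesssim e^{3\gamma t/2}$ for $t\geq0$.

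Let $v_*$ be a real linear solution of growth rate $\gamma$, in a single angular mode $k$. Then $k\ne0$, because by \eqref{zero} the conserved linearized energy is nonnegative on the mode $k=0$. Consequently $\|v_*(t)\|_{L^2}$ is a constant multiple of $e^{\gamma t}$, and $v_*(t)$ is orthogonal to $Au$. By parity it is also orthogonal to all other infinitesimal rotations of $u$, in the domain or in the target.

Solve the nonlinear system with data $\delta v_*[0]$. Duhamel's formula and a continuity argument give
\[
\|v[t]-\delta v_*[t]\|_{H^3\times H^2}\lesssim\delta^2e^{2\gamma t}
\]
as long as $\delta e^{\gamma t}\le\vartheta$, where $\vartheta$ is a small constant. The set $\{R_1u\circ R_2\}$ is a compact submanifold of $L^2$. At the time when $\delta e^{\gamma t}=\vartheta$, the distance from $U(t)$ to this set is therefore at least $C^{-1}\vartheta-C\vartheta^2$. Fix $\vartheta$ so that this is positive, and let $\delta\to0$.
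\end{proof}

\begin{thebibliography}{99}
\bibitem{BO} H. Brezis and L. Oswald, Remarks on sublinear elliptic equations, \emph{Nonlinear Anal.} 10 (1986).
\bibitem{CT} D. Christodoulou and A. S. Tahvildar-Zadeh, On the regularity of spherically symmetric wave maps, \emph{Comm. Pure Appl. Math.} 46 (1993).
\bibitem{GJT} C. Gavrus, C. Jao and D. Tataru, Wave maps on $(1+2)$-dimensional curved spacetimes, arXiv:1810.05632.
\bibitem{GSS} M. Grillakis, J. Shatah and W. Strauss, Stability theory of solitary waves in the presence of symmetry II, \emph{J. Funct. Anal.} 94 (1990).
\bibitem{GS} Y. Guo and W. Strauss, Instability of periodic BGK equilibria, \emph{Comm. Pure Appl. Math.} 48 (1995).
\bibitem{LOS} A. Lawrie, S.-J. Oh and S. Shahshahani, Stability of stationary equivariant wave maps from the hyperbolic plane, arXiv:1402.5981.
\bibitem{Mi} P. Mironescu, On the stability of radial solutions of the Ginzburg--Landau equation, \emph{J. Funct. Anal.} 130 (1995).
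\bibitem{Sh} S. Shahshahani, Stability of stationary wave maps from a curved background to a sphere, arXiv:1204.0623.
\bibitem{ST1} J. Shatah and A. S. Tahvildar-Zadeh, On the stability of stationary wave maps, \emph{Comm. Math. Phys.} 185 (1997), 231--256.
\bibitem{ST2} J. Shatah and A. S. Tahvildar-Zadeh, On the Cauchy problem for equivariant wave maps, \emph{Comm. Pure Appl. Math.} 47 (1994).
\bibitem{Sp} J. M. Speight, Low energy dynamics of a $\mathbb{CP}^1$ lump on the sphere, arXiv:hep-th/9712089.
\bibitem{StT} J. Sterbenz and D. Tataru, Energy dispersed large data wave maps in $2+1$ dimensions, \emph{Comm. Math. Phys.} 298 (2010); arXiv:0906.3384.
\bibitem{T} T. Tao, Global regularity of wave maps II. Small energy in two dimensions, \emph{Comm. Math. Phys.} 224 (2001); arXiv:math/0011173.
\bibitem{Tat} D. Tataru, On global existence and scattering for the wave maps equation, \emph{Amer. J. Math.} 123 (2001).
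\end{thebibliography}

\end{document}
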